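\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Non-existence results for sheared force-free arcades]{Non-existence results and a helicity bound for sheared force-free magnetic arcades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-existence result is proved for axisymmetric force-free magnetic fields outside a ball, with prescribed bipolar boundary flux and prescribed shear of the footpoints. For every shear profile, there is no smooth arcade equilibrium once the amplitude of the shear exceeds a finite value. This proves the loss of equilibrium at finite shear predicted by J.~J.~Aly, by D.~Lynden-Bell and C.~Boily, and by D.~Uzdensky. It follows from a universal inequality which bounds the magnetic helicity of an arcade by its energy, and which establishes the conjecture of M.~Zhang, N.~Flyer and B.~C.~Low in this class of fields. Neither equatorial symmetry nor stability is assumed, and the distribution of the electric current is arbitrary. The proof combines Rellich--Poho\v{z}aev identities with length-area estimates.
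\end{abstract}

\maketitle

\section{Introduction}

We study the non-existence of strongly sheared solutions of the \emph{force-free equations}
\begin{equation}\label{FF}
(\nabla\times B)\times B=0\,,\quad\nabla\cdot B=0\quad\mbox{in}\quad\Omega:=\{x\in\R^3:|x|>1\}\,.
\end{equation}
We use spherical coordinates $(r,\theta,\varphi)$ and write $\rho=r\sin\theta$, $z=r\cos\theta$. An axisymmetric field is described by its \emph{flux function} $A$, normalized by $A(r,0)=0$, and by a function $I$:
\[
B_r=\frac{\partial_\theta A}{r^2\sin\theta}\,,\quad B_\theta=-\frac{\partial_rA}{r\sin\theta}\,,\quad B_\varphi=\frac I\rho\,.
\]
Its \emph{poloidal part} is $B_p:=B_r\,e_r+B_\theta\,e_\theta$. We call \emph{arcade} an axisymmetric solution $B\in C^2(\overline\Omega)$ of \eqref{FF} with the following properties.
\begin{enumerate}
\item[(A1)] The boundary flux $g:=B_r|_{r=1}$ is bipolar: for some $\theta_*\in(0,\pi)$, we have $g>0$ on $[0,\theta_*)$ and $g<0$ on $(\theta_*,\pi]$.
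\item[(A2)] The poloidal part $B_p$ has no zero in $\overline\Omega$.
\item[(A3)] The energy $\int_\Omega|B|^2\,dx$ is finite, and $|A|+\rho\,|B|\to0$ as $|x|\to\infty$.
\end{enumerate}
These conditions say that $B$ has the topology of a dipole. Each level curve $\{A=a\}$, $0<a<a_*:=A(1,\theta_*)$, joins the positive polarity to the negative one, and $I$ takes a constant value $I(a)$ on it. The two footpoints of the corresponding field line differ in longitude by an angle $\Phi(a)$, the \emph{shear}. Condition (A2) is preserved by smooth axisymmetric motions of a perfectly conducting plasma.

If the sphere is set in slow differential rotation, then $g$ does not change and $\Phi=\lambda\,\omega$, where the profile $\omega$ is given and $\lambda$ is the elapsed time. The flux function then has to solve the semilinear Grad--Shafranov equation
\begin{equation}\label{GS}
\partial_\rho^2A-\frac1\rho\,\partial_\rho A+\partial_z^2A+I(A)\,I'(A)=0\,,
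\end{equation}
whose nonlinearity is itself unknown and is determined by the non-local condition
\begin{equation}\label{Shear}
\Phi(a):=I(a)\int_{\{A=a\}}\frac{dl}{\rho^2\,|B_p|}=\lambda\,\omega(a)\,,\quad 0<a<a_*\,.
\end{equation}
Here $dl$ is the arc length in a meridian half-plane. This is the basic model for the storage of energy in the solar corona and around magnetars. The question is whether arcades can exist for arbitrarily large values of $\lambda$. We shall prove that they cannot, whatever $g$ and $\omega\not\equiv0$ are. More precisely, there is an absolute constant $C_*$ such that every arcade satisfies
\begin{equation}\label{Main}
\int_0^{a_*}a\,|\Phi(a)|\,da\le C_*\int_\Omega|B|^2\,dx\le C_*\int_{\partial\Omega}g^2\,d\sigma\,.
\end{equation}
The \emph{relative helicity} of $B$ is
\begin{equation}\label{Helicity}
H=2\int_\Omega\frac{A\,B_\varphi}\rho\,dx=4\pi\int_0^{a_*}a\,\Phi(a)\,da\,,
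\end{equation}
see \cite{BF} and \cite[Section 3.1]{ZFL}. Hence \eqref{Main} also bounds the helicity in terms of the boundary flux alone.

Our starting point is the identity obtained by testing the equation against a dilation, in the manner of Rellich and Poho\v{z}aev \cite{Po,Re}. It controls a weighted integral of $B_\varphi^2$. The shear, however, is linear in $B_\varphi$, and it could accumulate slowly over many scales. This could happen in regions where the field is abnormally weak, or along field lines which are folded many times. We rule out both possibilities by observing that $\rho^2|B|^2$ is conjugate, in the sense of a Cauchy--Riemann system, to an angle whose range is bounded because of (A1) and (A2).

\medskip Section~\ref{Sec:Apriori} contains the integral identities and the pointwise estimates of the field. Folds are studied in Section~\ref{Sec:Folds}. In Section~\ref{Sec:NonEx} we prove \eqref{Main} and deduce the non-existence results, first for prescribed helicity and then for prescribed shear.

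\medskip Let us recall what is known. The bound on the energy in \eqref{Main} is the classical virial theorem, see \cite{Aly84,Ch}. J.~J.~Aly showed in \cite{Aly84} that virial identities also give non-existence when the \emph{current} is prescribed and large. As J.~Klimchuk and P.~Sturrock pointed out in \cite{KS}, a result of this kind says nothing about prescribed \emph{shear}, because the current may decrease while the shear increases and the field expands.

The problem with prescribed shear has been debated since the 1990's. D.~Lynden-Bell and C.~Boily \cite{LB} and R.~Wolfson \cite{Wo} studied self-similar solutions, also see \cite{LL}, which open to infinity at a finite angle. On a sphere, their boundary flux varies along the sequence. Aly argued in \cite{Aly95} for a singularity in finite time, and the simulations of Z.~Miki\'c and J.~Linker \cite{ML} pointed to a critical shear. On the other hand, the numerical and asymptotic studies \cite{RSA,SAR} suggested a very fast expansion, with opening only at infinite shear. D.~Uzdensky \cite{Uz} gave a physical argument in favour of a finite critical shear, and contrasted it with the translation invariant case, in which equilibria persist. The resulting conjecture, that no equilibrium with closed field lines exists beyond a critical shear, is recalled in \cite[Section 1.1]{PBH}, where it is tested numerically for magnetars. We are not aware of an earlier proof.

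Concerning helicity, M.~Zhang, N.~Flyer and B.~C.~Low conjectured in \cite{ZFL}, on the basis of the computations of \cite{FFTL}, that it is bounded in terms of the boundary flux. They proved such a bound for the power laws $I\,I'=\gamma\,A^n$, with a constant which grows linearly with $n$. The self-similar case is examined in \cite{ZFL12}. For arcades, \eqref{Main} gives a bound which does not depend on the nonlinearity at all.

Three of our tools have antecedents. Identity \eqref{Mono} below is the differential form of a weighted virial identity of Aly, see \cite{Aly88} and \cite[Section 3.3]{ZFL}. In the plane, the elliptic equation satisfied by the direction of a non-vanishing gradient was used by A.~Farina \cite{Fa} and by F.~Hamel and N.~Nadirashvili \cite{HN}, and \eqref{CR} is an axisymmetric counterpart of it. The length-area argument is that of the Courant--Lebesgue lemma \cite{Co}.

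\section{The a priori estimates}\label{Sec:Apriori}

\subsection{The field lines}

From now on $B$ is an arcade. We set $t:=\log r$, call $t$ the \emph{height}, and work in the half-strip
\[
\Sigma:=\{(t,\theta):t\ge0\,,\;0\le\theta\le\pi\}\,.
\]
Unless otherwise stated, gradients, lengths $d\ell$ and areas refer to the metric $dt^2+d\theta^2$, which is conformal to the metric of the meridian half-plane. Let $b:=r^2B$, let $b_T:=b-b_r\,e_r$ be its tangential part, and define
\[
Q:=\rho^2\,|B|^2\,,\quad W:=\rho^2\,|B_p|^2\le Q\,,\quad G:=A_t^2+r^2I^2=|b_T|^2\sin^2\theta\,.
\]
Then $|\nabla A|^2=r^2\,W$ and
\[
P:=r^2\,Q=|b|^2\sin^2\theta=A_\theta^2+G\,.
\]

The function $A(\cdot,\pi)$ is constant, hence zero by (A3). By (A1), $A(0,\cdot)$ increases from $0$ to $a_*$ and then decreases to $0$. By (A2), $A$ has no interior critical point. It follows that $0<A<a_*$ in the interior of $\Sigma$ and that $A$ has no closed level curve. For $0<a<a_*$, the set $\gamma_a:=\{A=a\}$ is therefore a single compact arc with both ends on $\{t=0\}$. The azimuthal component of \eqref{FF} reads $B\cdot\nabla I=0$, so that $I$ is constant on $\gamma_a$. Let
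\[
\tau(a):=\max_{\gamma_a}t\quad\mbox{and}\quad m(t):=\max_\theta A(t,\theta)\,.
\]
For $0<a<a_*$ we have
\begin{equation}\label{taum}
a\le m(t)\quad\Longleftrightarrow\quad t\le\tau(a)\,,
\end{equation}
since both conditions mean that $\gamma_a$ reaches the height $t$. In particular, $m$ and $\tau$ are non-increasing. By the coarea formula,
\begin{equation}\label{k}
\int_0^{a_*}a\,|\Phi(a)|\,da=\int_0^\infty k(t)\,dt\,,\quad k(t):=\int_0^\pi A\,|b_\varphi|\,d\theta=\int_0^\pi\frac{A\,e^t\,|I(A)|}{\sin\theta}\,d\theta\,.
\end{equation}

\subsection{The virial identities}

By \eqref{FF}, the tensor $\mathsf T:=\frac12\,|B|^2\,\mathrm{Id}-B\otimes B$ is divergence free, so that $\nabla\cdot(\mathsf Tx)=\frac12\,|B|^2$. Integrate over $r<|x|<R$ and let $R\to\infty$ along a sequence such that $R\int_{|x|=R}|B|^2\to0$. We get
\begin{equation}\label{Virial}
E(t):=r\int_{|x|>r}|B|^2\,dx=\int_{\mathbb S^2}\big(b_r^2-|b_T|^2\big)\,d\sigma\,.
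\end{equation}
For $t=0$ this gives the second inequality in \eqref{Main}. Let $J(t):=\int_{\mathbb S^2}|b|^2\,d\sigma$. Differentiating the definition of $E$, we find
\begin{equation}\label{Mono}
E'=E-J=-\,2\int_{\mathbb S^2}|b_T|^2\,d\sigma\,.
\end{equation}
Thus $E$ is positive and non-increasing, $J\ge E$, and
\begin{equation}\label{J}
\int_t^{t+T}J\le(T+1)\,E(t)\quad\mbox{for all}\;t,\,T\ge0\,.
\end{equation}

A second identity prevents the energy from concentrating near the axis. Fix a smooth function $\zeta\ge0$ supported in $(-\frac12,\frac12)$ with $\int\zeta=1$. For $\bar t\ge1$, consider the vector field $Y:=\zeta(t-\bar t\,)\,r^2\sin\theta\,\cos\theta\;e_\theta$, which is smooth and compactly supported in $\Omega$. Its derivatives in $\R^3$ satisfy
\[
\nabla\cdot Y=r\,\zeta(t-\bar t\,)\,(2-3\sin^2\theta)\,,\quad e_r\cdot\partial_rY=0\,,\quad|DY|\le C\,r\,.
\]
From $\int_\Omega\mathsf T:DY\,dx=0$ we obtain, with an absolute constant $C$,
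\begin{equation}\label{Angular}
\left|\int\!\!\int_{\mathbb S^2}\zeta(t-\bar t\,)\,(2-3\sin^2\theta)\,|b|^2\,d\sigma\,dt\right|\le C\int_{|t-\bar t|<1/2}\int_{\mathbb S^2}|b|\,|b_T|\,d\sigma\,dt\,.
\end{equation}

\subsection{The direction of the field}

Write $p:=B_z$ and $v:=B_\rho$. The meridian components of $\frac12\nabla|B|^2=(B\cdot\nabla)B$ and the divergence condition are
\[
\tfrac12\,\partial_z|B|^2=p\,p_z+v\,p_\rho\,,\quad\tfrac12\,\partial_\rho|B|^2=p\,v_z+v\,v_\rho-\frac{B_\varphi^2}\rho\,,\quad p_z+v_\rho+\frac v\rho=0\,.
\]
Eliminating $p_z$ from the first equation and $v_\rho$ from the second one, we get
\begin{equation}\label{dQ}
\tfrac12\,Q_\rho=\rho^2\,(p\,v_z-v\,p_z)+\rho\,p^2\,,\quad-\tfrac12\,Q_z=\rho^2\,(p\,v_\rho-v\,p_\rho)+\rho\,p\,v\,.
\end{equation}
In terms of $X:=x\cdot B=z\,p+\rho\,v$, the right hand sides are $\rho\,(p\,X_z-X\,p_z)$ and $\rho\,(p\,X_\rho-X\,p_\rho)$ respectively.

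Let $L>0$. By (A2), and because $v=0$ on the axis, $X-i\,L\,p$ does not vanish on $\Sigma$. It has a continuous argument $\alpha_L$, which we normalize by $|\alpha_L|<\pi/2$ at $(t,\theta)=(0,0)$. Then \eqref{dQ} becomes
\begin{equation}\label{CR}
Q_\rho=\kappa_L\,\partial_z\alpha_L\,,\quad Q_z=-\,\kappa_L\,\partial_\rho\alpha_L\,,\quad\mbox{where}\quad\kappa_L:=\frac{2\,\rho}L\,\big(X^2+L^2p^2\big)\,.
\end{equation}
The nonlinearity of \eqref{GS} does not appear in this system. Off the axis, each of the functions $Q$ and $\alpha_L$ is strictly monotone along the regular level curves of the other one. Define
\[
\Sigma_\pm:=\{(t,\theta)\in\Sigma:\pm B_r>0\}\,.
\]

\begin{lemma}\label{Lem:Angle}
For any $L>0$, we have $-\pi/2<\alpha_L<3\pi/2$ on $\Sigma$. As a consequence, $\Sigma_+=\{\alpha_L<\pi/2\}$ and $\Sigma_-=\{\alpha_L>\pi/2\}$.
\end{lemma}

\begin{proof}
By (A1) and (A2), $X>0$ on $\{\theta=0\}\cup\{t=0,\,\theta<\theta_*\}$, so that $|\alpha_L|<\pi/2$ there. The function $A$ has its maximum at $(0,\theta_*)$. Hence $A_t<0$ at this point by (A2), which gives $p<0$ and $\alpha_L=\pi/2$. On the rest of $\partial\Sigma$ we have $X<0$, and so $\pi/2<\alpha_L<3\pi/2$.

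Assume that $\alpha_L$ takes a value outside $[-\pi/2,3\pi/2]$. By Sard's theorem, it takes a regular one. A component of the corresponding level set does not meet $\partial\Sigma$, so it is either a closed curve or a curve which goes to infinity at both ends. This is impossible, because $Q$ is strictly monotone along it and tends to $0$ at infinity. Finally, \eqref{CR} implies that $\nabla\cdot(\kappa_L\nabla\alpha_L)=0$ in the interior of $\Sigma$. The values $-\pi/2$ and $3\pi/2$ are therefore excluded by the strong Maximum Principle.
\end{proof}

We say that $q>0$ is \emph{regular} if it is a regular value of both $Q$ and $Q(0,\cdot)$. Almost every $q$ is regular. For such a $q$, the set $\{Q=q\}$ is compact and does not meet the axis. It contains no closed curve, since $\alpha_L$ is strictly monotone along it. Its components are therefore arcs with both ends on $\{t=0\}$, which we call \emph{level arcs}.

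\begin{lemma}\label{Lem:Arcs}
Let $\Gamma$ be a level arc. Any point of $\Gamma\cap\Sigma_\pm$ is joined to $\{t=0\}$ by a subarc of $\Gamma$ contained in $\Sigma_\pm$. Moreover, for any $\bar t\in\R$,
\begin{equation}\label{Length}
\int_{\Gamma\cap\{|t-\bar t|\le1\}}\sin\theta\;\frac{|\nabla Q|}W\,d\ell\le16\,\pi\,.
\end{equation}
\end{lemma}

\begin{proof}
Follow $\Gamma$ in the direction in which $\alpha_1$ decreases, if the point is in $\Sigma_+$, or increases, if it is in $\Sigma_-$. The first statement is then a consequence of Lemma~\ref{Lem:Angle}. By \eqref{CR} and conformal invariance, $|\nabla Q|\,d\ell=\kappa_L\,|d\alpha_L|$ along $\Gamma$. With $L=e^{\bar t}$ and $|t-\bar t\,|\le1$,
\[
\kappa_L\le\frac{2\,\rho}L\,(r^2+L^2)\,|B_p|^2=\frac{4\,W\cosh(t-\bar t\,)}{\sin\theta}\le\frac{8\,W}{\sin\theta}\,.
\]
This proves \eqref{Length}, because the total variation of $\alpha_L$ on $\Gamma$ is at most $2\pi$.
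\end{proof}

We shall also need the function $u:=B_r/|B_p|$, which is equal to $A_\theta/|\nabla A|$ off the axis. We have $u=\cos(\Psi-\theta)$, where $\Psi$ is an argument of $p+i\,v$. The first terms on the right hand sides of \eqref{dQ} are $W\,\Psi_z$ and $W\,\Psi_\rho$. Returning to the variables $(t,\theta)$, we obtain
\begin{equation}\label{du}
|\nabla u|\le\frac{|\nabla Q|}{2\,W}+\frac2{\sin\theta}\,.
\end{equation}

\subsection{The strength of the field}

For $0<s\le1/2$, let $\Theta_s$ denote the interval $\{\theta:\sin\theta\ge s\}$.

\begin{lemma}\label{Lem:Harnack}
There is an absolute constant $C_0$ such that, for any $\bar t\ge1$,
\begin{equation}\label{Upper}
\max_\theta P(\bar t,\theta)\le C_0\,E(\bar t-1)\,.
\end{equation}
On the rectangle $[\bar t-\frac12,\bar t+\frac12]\times\Theta_s$, we have $\max Q\le e^{256\,\pi^2/s^3}\min Q$.
\end{lemma}

\begin{proof}
Let $U:=\{\bar t-1<t<\bar t\,\}$ and $\bar q:=\max_\theta Q(\bar t,\theta)$. Since $Q$ vanishes on the axis, for any regular $q<\bar q$ some level arc $\Gamma\subset\{Q=q\}$ reaches the height $\bar t$. This arc crosses $U$. By the Cauchy--Schwarz inequality, \eqref{Length} and $W\le q$,
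\[
1\le\Big(\int_{\Gamma\cap U}d\ell\Big)^2\le16\,\pi\,q\int_{\{Q=q\}\cap U}\frac{d\ell}{\sin\theta\,|\nabla Q|}\,.
\]
An integration over $q\in(0,\bar q)$ and the coarea formula give
\[
\bar q\le16\,\pi\iint_U\frac Q{\sin\theta}\,d\theta\,dt=8\int_{\bar t-1}^{\bar t}e^{-2t}\,J(t)\,dt\,,
\]
and \eqref{Upper} follows from \eqref{J}.

Now let $q$ be regular and lie between the minimum and the maximum of $Q$ on the rectangle. A level arc of $\{Q=q\}$ joins the rectangle to $\{t=0\}$, so it has length at least $s/2$ in $V:=[\bar t-1,\bar t+1]\times\Theta_{s/2}$. As above,
\[
\frac{s^2}4\le\frac{32\,\pi\,q}s\int_{\{Q=q\}\cap V}\frac{d\ell}{|\nabla Q|}\,.
\]
We divide by $q$, integrate in $q$, and use the fact that the area of $V$ is at most $2\pi$.
\end{proof}

Consider next a bounded interval $[t_0,t_1]\subset[0,\infty)$, of any length, on which $E$ is almost constant. After multiplying $B$ by a positive number, this means that
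\begin{equation}\label{Flat}
E(t_0)=1\quad\mbox{and}\quad E(t_1)\ge1-\eta\,,
\end{equation}
where $\eta\in(0,\frac12)$ is to be chosen. By \eqref{Mono}, $\int_{t_0}^{t_1}\!\int_{\mathbb S^2}|b_T|^2\,d\sigma\,dt\le\eta/2$. Let $t_0+1\le\bar t\le t_1-1$. By \eqref{J}, the right hand side of \eqref{Angular} is at most $C\sqrt\eta$. Since $J\ge\frac12$ on $[t_0,t_1]$ and $1\le(2-3\sin^2\theta)+2\cdot\one_{\Theta_{1/2}}(\theta)$, we find
\[
\frac12\le C\sqrt\eta+2\int\!\!\int_{\mathbb S^2}\zeta(t-\bar t\,)\,\one_{\Theta_{1/2}}\,|b|^2\,d\sigma\,dt\,.
\]
We fix $\eta$, once and for all, so that $C\sqrt\eta\le\frac14$. The maximum of $P$ on $[\bar t-\frac12,\bar t+\frac12]\times\Theta_{1/2}$ is then larger than a positive absolute constant. Together with Lemma~\ref{Lem:Harnack}, this proves the following result.

\begin{proposition}\label{Prop:TwoSided}
Assume that \eqref{Flat} holds. Then $P\le C_0$ for all $t\ge t_0+1$, and $\int_{t_0}^{t_1}\!\int_0^\pi G\,d\theta\,dt\le1$. For any $s\in(0,\frac12]$ there is a constant $c(s)>0$, depending only on $s$, such that
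\[
P\ge c(s)\quad\mbox{on}\quad R_s:=[t_0+1,t_1-1]\times\Theta_s\,.
\]
\end{proposition}

\section{The folds}\label{Sec:Folds}

A field line may cross a given sphere many times. We show in this section that all crossings but two can be charged to a set of bounded area.

\subsection{The number of crossings}

For $y\in\Sigma_\pm$, let $h(y)\in[t(y),\infty]$ be the infimum of the maximal heights of the paths which join $y$ to $\{t=0\}$ within $\Sigma_\pm$. If $y$ and $y'$ are joined within $\Sigma_\pm$ by a path of maximal height $T$, then
\begin{equation}\label{Ultra}
h(y)\le\max\{T,h(y')\}\,.
\end{equation}
In particular $h$ is upper semicontinuous. We define the \emph{depth} $\delta$ and the \emph{folded set} $F$ by
\[
\delta:=h-t\,,\quad F:=\{y\in\Sigma_+\cup\Sigma_-:\delta(y)>0\}\,.
\]

\begin{lemma}\label{Lem:Count}
Let $t>0$, let $\Theta\subset(0,\pi)$ be a compact interval and let $a$ be a regular value of $A(t,\cdot)$. Denote by $n$ the number of $\theta\in\Theta$ such that $A(t,\theta)=a$, and by $n_F$ the number of those for which $(t,\theta)\in F$. Then $n\le2+2\,n_F$.
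\end{lemma}

\begin{proof}
The $n$ points belong alternately to $\Sigma_+$ and $\Sigma_-$. They contain at least $(n-2)/2$ disjoint pairs $\theta'<\theta''$ with $(t,\theta')\in\Sigma_-$ and $(t,\theta'')\in\Sigma_+$. It is enough to show that each of these pairs meets $F$.

Suppose that one of them does not. For $\varepsilon>0$ small, the rectangle $[0,t+\varepsilon]\times[0,\pi]$ then contains a path in $\Sigma_-$ from $(t+\varepsilon,\theta')$ to $\{0\}\times(\theta_*,\pi]$, and a path in $\Sigma_+$ from $(t+\varepsilon,\theta'')$ to $\{0\}\times[0,\theta_*)$. Here we have used (A1). The endpoints of the two paths alternate on the boundary of the rectangle. Hence the paths intersect, a contradiction.
\end{proof}

\subsection{The area of the folded set}

In this subsection we assume that \eqref{Flat} holds and fix $s\in(0,\frac14]$. The constants $C$ depend only on $s$. We set
\[
R_s':=[t_0+2,t_1-2]\times\Theta_{2s}\,.
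\]

\begin{lemma}\label{Lem:Depth}
We have $\delta\le C$ on $R_s\cap(\Sigma_+\cup\Sigma_-)$.
\end{lemma}

\begin{proof}
Let $y\in R_s\cap\Sigma_\pm$ and $t(y)<T<h(y)$. The component $U$ of $\Sigma_\pm\cap\{t<T\}$ which contains $y$ does not meet $\{t=0\}$. We claim that $Q\ge Q(y)/2$ at some point of height $T$.

If $Q$ is not constant on $U$, it takes a regular value $q>Q(y)/2$ there. The subarc given by Lemma~\ref{Lem:Arcs} has to leave $U$, which it can only do at the height $T$. If $Q$ is constant on $U$, then so is $\alpha_1$ by \eqref{CR}, and $\overline U\subset\Sigma_\pm$ by Lemma~\ref{Lem:Angle}. In this case $\overline U$ reaches the height $T$, since otherwise $U$ would be both open and closed in $\Sigma$. This proves the claim.

By Proposition~\ref{Prop:TwoSided}, it follows that $c(s)\,e^{-2t(y)}\le2\,C_0\,e^{-2T}$, which bounds $T-t(y)$.
\end{proof}

\begin{proposition}\label{Prop:Area}
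The area of $F\cap R_s'$ is at most $C$, independently of $t_1-t_0$.
\end{proposition}

\begin{proof}
The function
\[
\chi:=\min\big\{(t-t_0-1)_+\,,\,(t_1-1-t)_+\,,\,(\sin\theta-s)_+\big\}
\]
is $1$-Lipschitz, takes values in $[0,1]$ and vanishes outside $R_s$. It satisfies $\chi\ge s$ on $R_s'$, and $\chi_t=0$ for $t_0+2<t<t_1-2$. Consider the finite quantities
\[
M_1:=\iint_F\chi^2\,d\theta\,dt\quad\mbox{and}\quad M_2:=\iint_F\chi^4\,\delta^2\,r^2\,\frac{|\nabla Q|^2}W\,d\theta\,dt\,.
\]
We shall prove that $M_2\le C\,M_1$ and $M_1\le C\,(1+\sqrt{M_1}+\sqrt{M_2})$. These two inequalities imply $M_1\le C$, and hence the result.

\smallskip\noindent\emph{Step 1: along the level arcs.} Let $\Gamma\subset\{Q=q\}$ be a level arc. On $\Gamma\cap R_s$ we have $c(s)\le r^2q\le C_0$, so that $t$ stays in an interval of length at most $C$. By \eqref{Length},
\begin{equation}\label{LengthR}
\int_{\Gamma\cap R_s}r^2\,\frac{|\nabla Q|}W\,d\ell\le\frac Cq\quad\mbox{and}\quad\int_{\Gamma\cap R_s}|\nabla Q|\,d\ell\le C\,q\,.
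\end{equation}
Let $y\in\Gamma\cap F$ be such that $\chi(y)>0$. On the subarc issued from $y$ given by Lemma~\ref{Lem:Arcs}, take the initial piece $\Gamma_y$ of length $\ell_y:=\frac12\min\{\delta(y),\chi(y)\}$. Its maximal height is less than $h(y)$. By \eqref{Ultra}, every $y'\in\Gamma_y$ therefore satisfies $h(y')\ge h(y)>t(y')$, that is, $\Gamma_y\subset F$. Moreover $\chi\ge\chi(y)/2$ on $\Gamma_y$, and $\chi(y)\,\delta(y)\le C\,\ell_y$ by Lemma~\ref{Lem:Depth}. The Cauchy--Schwarz inequality on $\Gamma_y$ and the second estimate in \eqref{LengthR} give
\[
\chi(y)^4\,\delta(y)^2\le C\,\chi(y)^2\,\ell_y^2\le C\,q\int_{\Gamma\cap F}\frac{\chi^2}{|\nabla Q|}\,d\ell\,.
\]
The right hand side does not depend on $y$. By the first estimate in \eqref{LengthR},
\[
\int_{\Gamma\cap F}\chi^4\,\delta^2\,r^2\,\frac{|\nabla Q|}W\,d\ell\le C\int_{\Gamma\cap F}\frac{\chi^2}{|\nabla Q|}\,d\ell\,.
\]
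Summing over the level arcs and integrating in $q$, we get $M_2\le C\,M_1$.

\smallskip\noindent\emph{Step 2: along the field lines.} Fix a smooth function $\beta:\R\to[0,1]$ such that $\beta(u)=0$ for $|u|\le\frac14$ and $\beta(u)=1$ for $|u|\ge\frac12$. At any point of $R_s$, either $G\ge P/2$, or $A_\theta^2\ge P/2$ and then $u^2\ge\frac12$. By Proposition~\ref{Prop:TwoSided},
\begin{equation}\label{Dicho}
1\le C\,\big(G+\beta(u)\,|A_\theta|\big)\quad\mbox{on}\;R_s\,.
\end{equation}

Consider a component of $\gamma_a\cap\{u\neq0\}$ which meets $R_s$. It can be parametrized by $t$. If $y$ lies below $y'$ on this component, then $h(y')=\max\{t(y'),h(y)\}$ by \eqref{Ultra}. Hence $\delta=(h_0-t)_+$ on it for some finite constant $h_0$, and $d\delta/dt=-\one_F$. If its lower end lies on $\{t=0\}$, then $\delta\equiv0$. Otherwise $u=0$ at the lower end, and $\beta(u)$ vanishes nearby. In both cases an integration by parts, in which the term at the upper end has a favourable sign, shows that on this component
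\[
\int\one_F\,\chi^2\,\beta(u)\,dt\le\int\delta\,\Big|\frac d{d\ell}\big(\chi^2\,\beta(u)\big)\Big|\,d\ell\,.
\]
We sum over the components and integrate in $a$. The unit tangent to $\gamma_a$ is $\pm(A_\theta,-A_t)/|\nabla A|$. With $Z:=R_s\cap\{|u|\le\frac12\}$, the coarea formula gives
\[
\iint_F\chi^2\,\beta(u)\,|A_\theta|\le C\iint_F\delta\,\Big(\chi\,|\chi_t|\,|A_\theta|+\chi\,|A_t|+\chi^2\,\one_Z\,|\nabla A|\,|\nabla u|\Big)\,.
\]
We estimate the three terms with Proposition~\ref{Prop:TwoSided} and Lemma~\ref{Lem:Depth}. The first one is at most $C$, because of the support of $\chi_t$. The second one is at most $C\sqrt{M_1}$, because $A_t^2\le G$. As for the third one, we have $A_\theta^2\le A_t^2/3$ on $Z$. Hence $G\ge\frac34\,c(s)$ on $Z$, and the area of $Z$ is at most $C$. By \eqref{du},
\[
|\nabla A|\,|\nabla u|\le\frac{r\,|\nabla Q|}{2\sqrt W}+C\quad\mbox{on}\;R_s\,,
\]
so that the third term is at most $C\,(1+\sqrt{M_2})$ by the Cauchy--Schwarz inequality. We finally multiply \eqref{Dicho} by $\chi^2$ and integrate over $F$ to obtain $M_1\le C\,(1+\sqrt{M_1}+\sqrt{M_2})$.
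\end{proof}

Let $w(t,a)$ be a Borel function with values in $[0,1]$. By \eqref{Dicho},
\[
\iint_{R_s'}w(t,A)\,d\theta\,dt\le C+C\iint_{R_s'}w(t,A)\,|A_\theta|\,d\theta\,dt\,.
\]
For fixed $t$, the change of variables $a=A(t,\theta)$, counted with multiplicity, and Lemma~\ref{Lem:Count} show that
\[
\int_{\Theta_{2s}}w(t,A)\,|A_\theta|\,d\theta\le2\int_0^{m(t)}w(t,a)\,da+2\int_{\Theta_{2s}}\one_F\,|A_\theta|\,d\theta\,.
\]
Since $A_\theta^2\le C_0$, the integral in $t$ of the last term is bounded by Proposition~\ref{Prop:Area}. We have shown that areas are controlled by fluxes, in the following sense.

\begin{corollary}\label{Cor:Flux}
Assume that \eqref{Flat} holds and let $s\in(0,\frac14]$. There is a constant $C(s)>0$, depending only on $s$, such that for any Borel function $w$ with values in $[0,1]$,
\[
\iint_{R_s'}w(t,A)\,d\theta\,dt\le C(s)\,\Big(1+\int_{t_0+2}^{t_1-2}\!\int_0^{m(t)}w(t,a)\,da\,dt\Big)
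\]
whenever $t_1-t_0\ge4$.
\end{corollary}

\section{The non-existence results}\label{Sec:NonEx}

\subsection{The problem with prescribed helicity}

In this section all constants are absolute. We begin with a rough bound on the function $k$ defined in \eqref{k}. We have $A_\theta=b_r\sin\theta$, and $A$ vanishes at both poles. Integrating from the nearest pole and using the Cauchy--Schwarz inequality, we get $A\le(J/2\pi)^{1/2}\sin\theta$. A second use of the same inequality gives $k\le J$. By \eqref{J},
\begin{equation}\label{Rough}
\int_t^{t+T}k\le(T+1)\,E(t)\,.
\end{equation}
The next result removes the factor $T$.

\begin{proposition}\label{Prop:Interval}
If $0\le t_0<t_1<\infty$ and $E(t_1)\ge(1-\eta)\,E(t_0)$, then $\int_{t_0}^{t_1}k\le C\,E(t_0)$.
\end{proposition}

\begin{proof}
Both sides are quadratic in $B$, so we may assume \eqref{Flat}. Let $C_1:=C(\frac14)$ be the constant of Corollary~\ref{Cor:Flux}, and let $T:=C_1+2$. By \eqref{Rough}, we may assume that $t_1-t_0\ge T+2$, and it is enough to bound the integral of $k$ over $[t_0+2,t_1-2]$.

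We first show that a definite amount of flux reaches the height $t_1-T$. Apply Corollary~\ref{Cor:Flux} with $s=\frac14$ and $w=\one_{\{t\ge t_1-T\}}$. The length of $\Theta_{1/2}$ is larger than $2$ and $m$ is non-increasing, so that $2\,C_1\le C_1\,\big(1+C_1\,m(t_1-T)\big)$. Hence $m(t_1-T)\ge a_0:=1/C_1$. By \eqref{taum},
\begin{equation}\label{Reach}
\tau(a)\ge t_1-T\quad\mbox{for}\quad0<a\le a_0\,.
\end{equation}

Next, let $t\ge t_0+2$. Since $A_\theta^2\le C_0$, we have $A\le C_2\sin\theta$ with $C_2:=\frac\pi2\sqrt{C_0}$. The field line through $(t,\theta)$ has its highest point at the height $\tau(A)\ge t$. At that point, the bound $P\le C_0$ gives $e^{\tau(A)}\,|I(A)|\le\sqrt{C_0}$. Therefore
\[
\frac{A\,e^t\,|I(A)|}{\sin\theta}\le C\,w(t,A)\,,\quad\mbox{where}\quad w(t,a):=\min\big\{1,e^{t-\tau(a)}\big\}\,.
\]
It remains to integrate $w(t,A)$ over $[t_0+2,t_1-2]\times(0,\pi)$. By \eqref{Reach}, the part where $A\le a_0$ contributes at most $\pi\,(1+T)$. The part where $A>a_0$ is contained in $R_s'$ with $s:=\min\{\frac14,\frac{a_0}{2\,C_2}\}$. By Corollary~\ref{Cor:Flux}, \eqref{taum} and $m(t)\le C_2$, it contributes at most
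\[
C(s)\,\Big(1+\int_0^{\min\{C_2,a_*\}}\!\int_{-\infty}^{\tau(a)}e^{t-\tau(a)}\,dt\,da\Big)\le C(s)\,(1+C_2)\,.\qedhere
\]
\end{proof}

Any bounded interval $[0,\bar t\,]$ can be divided at the finitely many points where $E$ first takes the values $(1-\eta)^j\,E(0)$, $j\ge1$. Applying Proposition~\ref{Prop:Interval} to each piece, we find
\[
\int_0^{\bar t}k\le C\sum_{j\ge0}(1-\eta)^j\,E(0)=\frac C\eta\int_\Omega|B|^2\,dx\,.
\]
We let $\bar t\to\infty$ and use \eqref{Helicity}, \eqref{k} and \eqref{Virial}. This proves our main result.

\begin{theorem}\label{Thm:Helicity}
There is an absolute constant $C_*$ such that every axisymmetric solution $B\in C^2(\overline\Omega)$ of \eqref{FF} which satisfies {\rm (A1)--(A3)} obeys
\[
\frac{|H|}{4\pi}\le\int_0^{a_*}a\,|\Phi(a)|\,da\le C_*\int_\Omega|B|^2\,dx\le C_*\int_{\partial\Omega}g^2\,d\sigma\,.
\]
In particular, there is no arcade with boundary flux $g$ and relative helicity $H$ if $|H|>4\pi\,C_*\int_{\partial\Omega}g^2\,d\sigma$.
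\end{theorem}

\subsection{The problem with prescribed shear}

The number $a_*$ is determined by $g$. Inserting $\Phi=\lambda\,\omega$ in Theorem~\ref{Thm:Helicity}, we obtain the loss of equilibrium at finite shear.

\begin{theorem}\label{Thm:Shear}
Let $g$ satisfy {\rm (A1)}, and let $\omega$ be a measurable function on $(0,a_*)$ which does not vanish almost everywhere. Then no arcade with boundary flux $g$ satisfies \eqref{Shear} if
\[
|\lambda|>\lambda_*:=C_*\,\frac{\int_{\partial\Omega}g^2\,d\sigma}{\int_0^{a_*}a\,|\omega(a)|\,da}\,.
\]
\end{theorem}

The theorem concerns all arcades, whether or not they are stable or connected to the potential field by a branch of solutions. The profile $\omega$ may change sign, so that the result also applies to motions which inject no helicity.

\medskip\noindent{\bf Examples}
\begin{enumerate}
\item\emph{Sheared dipole:} if $g=2\cos\theta$, then $a_*=1$ and $\int_{\partial\Omega}g^2\,d\sigma=16\pi/3$. If the field lines with $a_1<a<a_2$ are all sheared by an angle at least $\lambda$, an arcade can exist only when
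\[
\lambda\le\frac{32\,\pi\,C_*}{3\,(a_2^2-a_1^2)}\,.
\]
This covers the equatorial profile of \cite{ML}. It also covers the polar cap and ring profiles of \cite{PBH}, in which only one hemisphere is moved.
\item\emph{Power laws:} let $I\,I'=\gamma\,A^n$, as in \cite{FFTL,ZFL}. For those solutions which are arcades, Theorem~\ref{Thm:Helicity} bounds the helicity uniformly in $\gamma$ and $n$.
\item\emph{Self-similar fields:} the solutions $A=r^{-\nu}f(\theta)$, $0<\nu\le1$, of \cite{LL,LB,Wo} spread their flux over a range of heights of order $1/\nu$. Their shear nevertheless stays bounded as $\nu\to0$, and so does their helicity, see \cite{ZFL12}. Theorem~\ref{Thm:Helicity} shows that this behaviour does not depend on self-similarity.
\end{enumerate}

\section{Concluding remarks}

Dilation identities are known to exclude solutions of \eqref{GS} when a given nonlinearity is multiplied by a large parameter. We have extended this conclusion to the case in which the nonlinearity is unknown and the parameter enters through the non-local condition \eqref{Shear}. The additional information comes from the topology of the field, through Lemma~\ref{Lem:Angle}.

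The constant $C_*$ given by the proof is very large, while the critical angles found numerically are of a few radians. Theorem~\ref{Thm:Shear} shows that a sequence of sheared arcades has to end, but it does not say how. The field may open to infinity, as expected in \cite{Aly95,Uz}, or the sequence may first reach a turning point or form a current sheet.

Our proof uses (A1) and (A2) in an essential way. We make no claim about fields with detached flux ropes, with multipolar boundary flux, or without axial symmetry, all of which are included in the conjecture of \cite{ZFL} in its general form.

\end{document}
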